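# Barker's conjecture for arbitrary compact convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minimal and maximal Namioka–Phelps tensor products of two compact convex sets coincide only if one of the sets is a Choquet simplex. This was known in finite dimensions and for state spaces of C\*-algebras. More strongly, any two non-simplices violate the CHSH inequality after local filtering, by a universal margin. The proof rests on a sharp gap theorem: if the Riesz decomposition property fails, then it fails by at least Tsirelson's factor $\sqrt2$.

## 1. Introduction

Let $K,K'$ be nonempty compact convex subsets of Hausdorff locally convex spaces. Write $A(K)$ for the continuous real affine functions on $K$. The set $K$ is a *Choquet simplex* if $A(K)^*$ is a lattice. Namioka and Phelps [9] defined two tensor products.

- The maximal product $K\otimes^*K'$ consists of the linear functionals $\omega$ on the algebraic tensor product $A(K)\otimes A(K')$ with $\omega(1\otimes1)=1$ and $\omega(a\otimes a')\ge0$ for all $a,a'\ge0$.
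- The minimal product $K\otimes_*K'$ consists of those $\omega\in K\otimes^*K'$ that are nonnegative on every tensor that is nonnegative as a function on $K\times K'$. It is the closed convex hull of the product states.

*Barker's conjecture* says that these sets coincide only if $K$ or $K'$ is a Choquet simplex. Barker [5] stated it in finite dimensions. The general case was raised by Aubrun in 2024 and is recorded as open by Musat and Rørdam [8, Conjecture 2.8].

### Previous results

- Namioka and Phelps [9] proved that the products coincide if one factor is a simplex. They proved the converse when the other factor is a square.
- Aubrun, Lami, Palazuelos and Plávala [2] proved the conjecture when both factors are finite-dimensional. They note that most of their tools are inherently finite-dimensional. Their argument may end in the equality case of the CHSH inequality, and it gives no uniform margin.
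- Uniform lower bounds on entanglement were known for finite-dimensional centrally symmetric sets [1, 4].
- Musat and Rørdam [8] proved the conjecture when both factors are state spaces of unital C\*-algebras.

Namioka and Phelps also asked whether $K\otimes_*K'$ is always a face of $K\otimes^*K'$. Musat and Rørdam observed that in finite dimensions it is a face only when the two sets are equal, and suggested that this holds in general.

### New results

We settle both problems, with no assumption on dimension or metrizability.

**Theorem 1.** *For compact convex sets $K,K'$, the following are equivalent:*

*(a) $K$ or $K'$ is a Choquet simplex;*

*(b) $K\otimes_*K'=K\otimes^*K'$;*

*(c) $K\otimes_*K'$ is a face of $K\otimes^*K'$.*

This follows from a quantitative theorem that involves no topology. An *ordered space* is a real vector space $E$ with a convex cone $E_+$ such that $E=E_+-E_+$. Let $P=P(E)$ be the cone of all linear functionals that are nonnegative on $E_+$, and order the functionals by $P$. Call $E$ *classical* if $P$ has the Riesz decomposition property:
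$$[0,\mu+\nu]=[0,\mu]+[0,\nu]\qquad(\mu,\nu\in P).$$
Call a functional on $E\otimes E'$ *positive* if it is nonnegative on $x\otimes x'$ for all $x,x'\ge0$.

**Theorem 2.** *Let $E,E'$ be non-classical ordered spaces. There are $m,a_1,a_2\in E$ with $m\ge\pm a_i$, elements $m',a_1',a_2'\in E'$ with $m'\ge\pm a_j'$, and a positive functional $\omega$ on $E\otimes E'$ such that*
$$\omega(S)>(2+10^{-4})\,\omega(m\otimes m')>0,$$
*where*
$$S=a_1\otimes a_1'+a_1\otimes a_2'+a_2\otimes a_1'-a_2\otimes a_2'.$$
*Moreover, $\omega$ has rank at most three, and $2\mu\otimes\mu'-\omega$ is positive for some $\mu\in P(E)$ and $\mu'\in P(E')$.*

Products of positive functionals satisfy the CHSH inequality $\omega(S)\le2\omega(m\otimes m')$ [6]. Theorem 2 therefore gives a CHSH violation after the local filters $m,m'$, that is, hidden nonlocality in the sense of Popescu [10]. The uniform margin is new even in finite dimensions.

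The main ingredient concerns a single space. For $\mu\in P$ put $I(\mu)=[-\mu,\mu]$. A *box* in $E$ is a tuple $(m,g_1,g_2;\mu,h_1,h_2)$, with $m,g_1,g_2\in E$ and $\mu\in P$, such that
$$m\ge\pm g_1\pm g_2\quad\text{(all four choices of sign)},\qquad h_1,h_2\in I(\mu).$$
If $\mu(m)>0$, its *value* is $(h_1(g_1)+h_2(g_2))/\mu(m)$. Let $\kappa(E)$ be the least $k\ge1$ such that every box satisfies
$$h_1(g_1)+h_2(g_2)\le k\,\mu(m).$$
Lemma 4 below shows that $\kappa(E)\le2$.

**Theorem 3.** *If $E$ is classical, then $\kappa(E)=1$. Otherwise $\kappa(E)\ge\sqrt2$. Equality holds for the self-adjoint part of every noncommutative unital C\*-algebra.*

### Method

Furber [7] shows that one obtains a state–effect duality by putting a compact topology on the states or on the effects, but not on both at once. Similarly, we use compactness on one side only. Maxima over $I(\mu)$ are attained, while infima over $E$ are only approximated. The same proof then covers both of Furber's dualities (Section 7).

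Non-classicality makes the support function of $I(\mu)$ a non-affine concave function of $\mu$. In Section 3 we magnify a second difference of this function. The outcome is a normal form that no longer depends on how weakly non-classical $E$ was, and it yields Theorem 3.

For Theorem 2, either one space beats $\sqrt2$ by a fixed amount, or both spaces have boxes of value nearly $\sqrt2$ that stay away from the corners of a square. Combining CHSH with a square whose corners are removed is an idea from [2]; see also [1, 4]. We do not use the theorems of those papers, so we also obtain a new proof in finite dimensions.

## 2. Support functions of order intervals

For $\mu\in P$ and $g\in E$, define
$$p_\mu(g)=\inf\{\mu(m):m\ge\pm g\}.$$
This is finite, because $x+y\ge\pm(x-y)$ for $x,y\ge0$. It is nonnegative, because $m\ge\pm g$ implies $m\ge0$. Clearly $p_\mu$ is a seminorm. The next lemma is a standard form of Riesz–Kantorovich duality.

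**Lemma 4.**

1. *A linear functional $h$ satisfies $h(g)\le p_\mu(g)$ for all $g$ if and only if $h\in I(\mu)$. Hence $p_\mu(g)=\max_{h\in I(\mu)}h(g)$.*
2. *We have $p_{c\mu}=cp_\mu$ for $c\ge0$, and $p_{\mu+\nu}\ge p_\mu+p_\nu$. In particular, $p_\mu$ is increasing in $\mu$.*
3. *$E$ is classical if and only if $p_{\mu+\nu}=p_\mu+p_\nu$ for all $\mu,\nu\in P$.*

*Proof.* If $h$ is dominated by $p_\mu$ and $x\ge0$, then $|h(x)|\le p_\mu(x)\le\mu(x)$. Conversely, if $h\in I(\mu)$ and $m\ge\pm g$, then
$$2h(g)=h(m+g)-h(m-g)\le2\mu(m).$$
The formula for $p_\mu$ now follows from Hahn–Banach. Part 2 is immediate from the definition.

For part 3, note that $E$ is classical exactly when $I(\mu+\nu)=I(\mu)+I(\nu)$ for all $\mu,\nu$. By part 1 and Tychonoff's theorem, both sides are compact convex sets for the topology of pointwise convergence on $E$. By the separation theorem, they are equal exactly when their support functions $p_{\mu+\nu}$ and $p_\mu+p_\nu$ are equal. ∎

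Whenever $\alpha,\beta\in P$ are given, we write
$$\mu_t=e^t\alpha+e^{-t}\beta\qquad(t\in\mathbb R).$$

## 3. A normal form for non-classical spaces

In a classical space, $p_{\mu_t}(g)=e^tp_\alpha(g)+e^{-t}p_\beta(g)$. Unless it vanishes, this grows exponentially in at least one direction. In every other space, the growth can be suppressed on an arbitrarily long interval.

**Proposition 5.** *Let $E$ be non-classical, and let $L,\varepsilon>0$. There are $\alpha,\beta\in P$ and $g\in E$ such that*
$$p_{\mu_0}(g)=1,\qquad p_{\mu_t}(g)<1+\varepsilon\quad\text{for }|t|\le L.$$

*Proof.* **Step 1.** We find a constant $C$ such that, for arbitrarily large $T$, there are $\alpha,\beta,g$ with
$$p_{\mu_0}(g)>0,\qquad p_{\mu_{\pm T}}(g)\le C\,p_{\mu_0}(g).\tag{1}$$

By Lemma 4, there are $\nu_+,\nu_-\in P$ and $v\in E$ with $p_{\nu_++\nu_-}(v)>p_{\nu_+}(v)+p_{\nu_-}(v)$. For $s\in[-1,1]$ put
$$\ell=\nu_+-\nu_-,\qquad w_s=\nu_++\nu_-+s\ell\in P,\qquad\varphi(s)=p_{w_s}(v).$$
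Then $2\varphi(0)>\varphi(1)+\varphi(-1)$. Since $w_s\le2w_0$, we have $0\le\varphi\le M:=2\varphi(0)$. The function $\varphi$ is an infimum of affine functions, so it is upper semicontinuous. We can therefore fix $a\in(0,1)$ with
$$D:=2\varphi(0)-\varphi(a)-\varphi(-a)>0.$$

Let $n$ be a positive integer. Put $\delta=a/n$ and
$$\Delta_j=2\varphi(j\delta)-\varphi((j+1)\delta)-\varphi((j-1)\delta)\qquad(|j|<n).$$
We have
$$\sum_{|j|<n}(n-|j|)\Delta_j=D,\qquad\sum_{|j|<n}(n-|j|)=n^2.$$
So some $j$ satisfies $\Delta:=\Delta_j\ge D/n^2\ge D\delta^2$. Put $s=j\delta$.

Choose $m_+,m_-\in E$, each an upper bound of both $v$ and $-v$, such that
$$w_{s+\delta}(m_+)+w_{s-\delta}(m_-)\le\varphi(s+\delta)+\varphi(s-\delta)+\frac\Delta2=2\varphi(s)-\frac\Delta2.\tag{2}$$
Choose $h\in I(w_s)$ with $h(v)=\varphi(s)$, and define
$$\alpha=\tfrac12(w_s-h),\qquad\beta=\tfrac12(w_s+h),\qquad g=m_--m_+,$$
$$x=m_++m_-+2v,\qquad y=m_++m_--2v.$$
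Then $\alpha,\beta\in P$ and $\mu_0=w_s$. Also $x\pm g=2(m_\mp+v)\ge0$ and $y\pm g=2(m_\mp-v)\ge0$. In particular $x,y\ge0$. Put
$$R=\alpha(x)+\beta(y)=w_s(m_++m_-)-2\varphi(s),\qquad Q=\delta\,\ell(g).$$
The left side of (2) equals $2\varphi(s)+R-Q$. Hence $Q\ge R+\Delta/2$. It follows that
$$\alpha(x),\ \beta(y)\le Q,\qquad\delta^2\le2Q/D,$$
and
$$\beta(x),\ \alpha(y)\le w_s(x+y)=4\varphi(s)+2R\le4M+2Q.$$

Take $T=\log(1/\delta)$. Since $x\ge\pm g$,
$$p_{\mu_T}(g)\le\frac{\alpha(x)}\delta+\delta\beta(x)\le\Big(3+\frac{8M}D\Big)\frac Q\delta.$$
Using $y$ gives the same bound for $p_{\mu_{-T}}(g)$. On the other hand, $|s|\le a$ implies $(1-a)\ell\in I(w_s)$. Therefore
$$p_{\mu_0}(g)\ge(1-a)\,Q/\delta>0.$$
This proves (1) with $C=(3+8M/D)/(1-a)$. The constant $C$ does not depend on $n$, and $T\to\infty$ as $n\to\infty$.

**Step 2.** Choose $\eta>0$ with $e^{\eta L}<1+\varepsilon$. Take $\alpha,\beta,g$ as in (1), with $T>L$ so large that $\eta(T-L)>L+\log C$.

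Since $e^{-|u|}\mu_t\le\mu_{t+u}\le e^{|u|}\mu_t$, the function $F(t)=\log p_{\mu_t}(g)$ is finite and $1$-Lipschitz. Let $t_0$ maximize $F(t)-\eta|t|$ on $[-T,T]$. If $|t_0|>T-L$, then (1) gives
$$F(t_0)-\eta|t_0|\le F(0)+\log C+L-\eta(T-L)<F(0),$$
which is impossible. Thus $|t_0|\le T-L$, and maximality gives
$$F(t_0+t)\le F(t_0)+\eta|t|\qquad(|t|\le L).$$
Replace $\alpha,\beta,g$ by $e^{t_0}\alpha$, $e^{-t_0}\beta$, $e^{-F(t_0)}g$. ∎

## 4. The gap theorem

For $r>0$, define $k>1$ and $\tau>0$ by
$$k=\sqrt{1+r^2},\qquad e^\tau=\frac{k+1}r,\qquad\text{so that}\quad e^{-\tau}=\frac{k-1}r.\tag{3}$$

Let $\alpha,\beta\in P$, $t\in\mathbb R$ and $g\in E$. Let $m_+$ and $m_-$ each be an upper bound of both $g$ and $-g$. Put
$$m=\frac{m_++m_-}2,\qquad g_1=\frac{m_--m_+}2,\qquad g_2=g,\qquad h_1=e^t\alpha-e^{-t}\beta.\tag{4}$$
Then $(m,g_1,g_2;\mu_t,h_1,h_2)$ is a box for every $h_2\in I(\mu_t)$. By (3), we have $k\mu_t\pm h_1=r\mu_{t\pm\tau}$. Hence
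$$k\mu_t(m)-h_1(g_1)=\frac r2\big(\mu_{t+\tau}(m_+)+\mu_{t-\tau}(m_-)\big).\tag{5}$$

**Lemma 6.** *If $\kappa(E)\le k$, then for all $\alpha,\beta\in P$ and $t\in\mathbb R$,*
$$2p_{\mu_t}\le r\,(p_{\mu_{t+\tau}}+p_{\mu_{t-\tau}})\quad\text{on }E.$$

*Proof.* The left side of (5) is at least $h_2(g)$. Maximize over $h_2\in I(\mu_t)$ and take the infimum over $m_+$ and $m_-$. ∎

**Proof of Theorem 3.** Suppose that $E$ is non-classical and $\kappa(E)<\sqrt2$. Choose $r\in(0,1)$ with $\kappa(E)\le k$, and choose $\varepsilon>0$ with $r(1+\varepsilon)<1$. Proposition 5 with $L=\tau$, followed by Lemma 6 at $t=0$, gives $2\le2r(1+\varepsilon)<2$. This is a contradiction.

Next suppose that $E$ is classical. Given a box, put $\alpha=(\mu+h_1)/2$ and $\beta=(\mu-h_1)/2$. By Lemma 4,
$$\mu(m)-h_1(g_1)=\alpha(m-g_1)+\beta(m+g_1)\ge p_\alpha(g_2)+p_\beta(g_2)=p_\mu(g_2)\ge h_2(g_2).$$
Hence $\kappa(E)=1$.

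Finally, let $E$ be the self-adjoint part of a unital C\*-algebra. The bound $\kappa(E)\le\sqrt2$ is Tsirelson's [11], and we recall the argument. By adding a small multiple of $1$ to $m$ and conjugating by $m^{-1/2}$, it suffices to treat boxes with $m=1$. Then
$$g_1^2+g_2^2=\tfrac12\big((g_1+g_2)^2+(g_1-g_2)^2\big)\le1.$$
In the GNS representation $(\pi,\xi)$ of $\mu$, we have $h_i(x)=\langle\pi(x)\xi,T_i\xi\rangle$ for contractions $T_i$ in the commutant. Thus
$$h_1(g_1)+h_2(g_2)\le\mu(1)^{1/2}\big(\mu(g_1^2)^{1/2}+\mu(g_2^2)^{1/2}\big)\le\sqrt2\,\mu(1).$$
The state space of a noncommutative unital C\*-algebra is not a Choquet simplex (see, for example, [8]). In that case $E$ is non-classical by the elementary Lemma 9 below, so $\kappa(E)=\sqrt2$. ∎

## 5. Removing the corners

In Sections 5 and 6 we fix
$$\rho=10^{-4},\qquad r=1+\rho,$$
with $k$ and $\tau$ given by (3). We have $\sqrt2\,k\ge1+r$ and $(1+\sqrt2)/r\le e^\tau\le1+\sqrt2$. Therefore
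$$\sqrt2\,k\ge2+\rho,\qquad2.41<e^\tau<2.42.\tag{6}$$

Call a box *blunt* if
$$|h_1(x)|+|h_2(x)|\le\tfrac{31}{16}\,\mu(x)\qquad\text{for all }x\ge0.$$

**Proposition 7.** *If $E$ is non-classical and $\kappa(E)\le k$, then $E$ has a blunt box of value at least $\sqrt2-10^{-3}$.*

*Proof.* Apply Proposition 5 with $L=3\tau$ and $\varepsilon=\rho$. Write $q_n=p_{\mu_{n\tau}}$. Then
$$q_0(g)=1,\qquad q_n(g)<r\quad(|n|\le3).\tag{7}$$
By Lemma 6, $2q_n\le r(q_{n-1}+q_{n+1})$ on all of $E$. The case $n=0$ gives
$$q_1(g)\ge2/r-r\ge1-3\rho.$$
Combining the cases $n=1$ and $n=2$ gives
$$c\,q_1\le q_0+\frac r2q_3,\qquad\text{where}\quad c=\frac2r-\frac r2\in\Big[\frac32-\frac52\rho,\ \frac32\Big].\tag{8}$$

**Construction of $h_2$.** Put $\sigma=11\alpha+\frac23\beta$. We have
$$1.5\cdot2.42+0.51\cdot2.42^3<11,\qquad\frac{1.5}{2.41}+\frac{0.51}{2.41^3}<\frac23.$$
So (6) gives $\sigma\ge c\mu_\tau+\frac r2\mu_{3\tau}$. By Lemma 4, $p_\sigma\ge cq_1+\frac r2q_3$.

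For any decomposition $g=g'+g''$, inequality (8) and the triangle inequality now give
$$\begin{aligned}
q_0(g')+p_\sigma(g'')&\ge c\big(q_1(g')+q_1(g'')\big)-\tfrac r2\big(q_3(g')-q_3(g'')\big)\\
&\ge c\,q_1(g)-\tfrac r2\,q_3(g)\\
&\ge\big(\tfrac32-\tfrac52\rho\big)(1-3\rho)-\tfrac12r^2\ \ge\ 1-8\rho.
\end{aligned}$$
Thus the seminorm
$$N(z)=\inf\{q_0(z')+p_\sigma(z''):z=z'+z''\}$$
satisfies $N(g)\ge1-8\rho$. It also satisfies $N\le q_0$ and $N\le p_\sigma$. By Hahn–Banach and Lemma 4, there is
$$h'\in I(\alpha+\beta)\cap I(11\alpha+\tfrac23\beta)\qquad\text{with}\quad h'(g)\ge1-8\rho.$$
Conditions (7) are unchanged when $\alpha$ and $\beta$ are exchanged. So there is also
$$h''\in I(\alpha+\beta)\cap I(\tfrac23\alpha+11\beta)\qquad\text{with}\quad h''(g)\ge1-8\rho.$$
Put $\mu=\alpha+\beta$, $h_1=\alpha-\beta$ and $h_2=(h'+h'')/2$. Then
$$h_2\in I(\mu)\cap I(6\alpha+\tfrac56\beta)\cap I(\tfrac56\alpha+6\beta),\qquad h_2(g)\ge1-8\rho.$$

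**Bluntness.** Let $x\ge0$, and put $A=\alpha(x)$ and $B=\beta(x)$. By symmetry we may assume $A\le B$. Then
$$|h_1(x)|+|h_2(x)|\le\min\big\{2B,\ 5A+\tfrac{11}6B\big\}.$$
If $A\ge(A+B)/32$, the first entry is at most $\frac{31}{16}(A+B)$. Otherwise the second entry is at most
$$\big(\tfrac{11}6+\tfrac{19}{192}\big)(A+B)=\tfrac{371}{192}(A+B)\le\tfrac{31}{16}(A+B).$$

**The value.** By (7), there are upper bounds $m_+,m_-$ of $\{g,-g\}$ with $\mu_\tau(m_+)<r$ and $\mu_{-\tau}(m_-)<r$. Define $m,g_1,g_2$ by (4). Equation (5) at $t=0$ gives
$$h_1(g_1)+h_2(g_2)\ge k\mu(m)-r^2+1-8\rho=k\mu(m)-10\rho-\rho^2.$$
Since $m\ge\pm g$, we have $\mu(m)\ge q_0(g)=1$. The value of the box is therefore at least $k-10\rho-\rho^2$. By (6), this is at least $\sqrt2-10\rho$. ∎

## 6. Pairing two boxes

Let $H=\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. For $0<d\le1$, let
$$O_d=\{u\in[-1,1]^2:|u_1|+|u_2|\le1+d\}.$$
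This is the convex hull of the points $(\pm1,\pm d)$ and $(\pm d,\pm1)$. We claim that
$$\Big|\sum_{i,j}H_{ij}u_iu_j'\Big|\le2-(1-d)^2\qquad(u,u'\in O_d).\tag{9}$$
By bilinearity, it suffices to check the listed points. There the four summands have moduli $1,d,d,d^2$. Their product is negative, so they do not all have the same sign. The modulus of their sum is therefore at most $1+2d-d^2$, which proves (9). The case $d=1$ is the CHSH inequality.

**Lemma 8.** *Suppose that $E$ and $E'$ have boxes of values $\theta$ and $\theta'$. Put $\gamma=2-\frac1{256}$ if both boxes are blunt, and $\gamma=2$ otherwise. If $2\theta\theta'/\gamma>2+\rho$, then the conclusion of Theorem 2 holds.*

*Proof.* Use primes for the second box, and define
$$\omega=\mu\otimes\mu'+\frac1\gamma\sum_{i,j}H_{ij}\,h_i\otimes h_j'.$$
This functional has rank at most three. For $x\ge0$, the vector $(h_1(x),h_2(x))$ lies in $\mu(x)O_1$. It lies in $\mu(x)O_{15/16}$ if the box is blunt. By (9), both $\omega$ and $2\mu\otimes\mu'-\omega$ are positive.

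Put $a_1=g_1+g_2$ and $a_2=g_1-g_2$, and define $a_1',a_2'$ in the same way. Then $m\ge\pm a_i$ and $m'\ge\pm a_j'$. Since $H^3=2H$,
$$S=2\sum_{i,j}H_{ij}\,g_i\otimes g_j'.$$

Replacing a pair $(g_i,h_i)$ by $(-g_i,-h_i)$ preserves the box conditions, the value and bluntness. Apply independent uniform random signs to the four pairs $(g_i,h_i)$ and $(g_j',h_j')$, and form $\omega$ and $S$ from the resulting boxes. All mixed terms have mean zero. Thus
$$\mathbb E\,\omega(m\otimes m')=\mu(m)\mu'(m')$$
and
$$\mathbb E\,\omega(S)=\frac2\gamma\sum_{i,j}H_{ij}^2\,h_i(g_i)h_j'(g_j')=\frac{2\theta\theta'}\gamma\,\mu(m)\mu'(m').$$
So some choice of signs gives $\omega(S)>(2+\rho)\,\omega(m\otimes m')$.

Finally, the identity
$$2(m\otimes m'\pm a_i\otimes a_j')=(m+a_i)\otimes(m'\pm a_j')+(m-a_i)\otimes(m'\mp a_j')$$
shows that $|\omega(a_i\otimes a_j')|\le\omega(m\otimes m')$. If $\omega(m\otimes m')$ were zero, then $\omega(S)$ would be zero too, contradicting the strict inequality. Hence $\omega(m\otimes m')>0$. ∎

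**Proof of Theorem 2.** By Theorem 3, both $\kappa(E)$ and $\kappa(E')$ are at least $\sqrt2$. In particular, each is the supremum of the values of boxes in its space.

Suppose that one of them exceeds $k$. By (6), there are boxes with
$$\theta\theta'>\sqrt2\,k\ge2+\rho.$$
Since $\gamma\le2$, Lemma 8 applies.

Otherwise, Proposition 7 provides blunt boxes in both spaces, and for these
$$\frac{2\theta\theta'}\gamma\ge\frac{2(\sqrt2-10^{-3})^2}{2-\frac1{256}}>\frac{3.994}{1.9961}>2+\rho.$$
Lemma 8 applies again. ∎

## 7. Compact states and compact effects

### Compact states

We include the following standard fact for completeness.

**Lemma 9.** *If $A(K)$ is classical, then $K$ is a Choquet simplex.*

*Proof.* Positive functionals on $A(K)$ are continuous, and they span $A(K)^*$. Let $f_1,f_2\in A(K)^*$. By weak\* compactness, they have a common upper bound $z$ for which $z(1)$ is minimal.

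Let $z'$ be any common upper bound. Then
$$0\le z-f_1\le(z-f_2)+(z'-f_1).$$
By Riesz decomposition, $z-f_1=b+b'$ with $0\le b\le z-f_2$ and $0\le b'\le z'-f_1$. The functional $z-b=f_1+b'$ is a common upper bound of $f_1,f_2$, and it lies below $z'$. Minimality gives $b(1)=0$, so $b=0$ and $z\le z'$. Thus $z$ is the supremum of $f_1$ and $f_2$. ∎

**Proof of Theorem 1.** The implication (a)⇒(b) is the theorem of Namioka and Phelps quoted in the introduction [9, Theorem 2.2]. The implication (b)⇒(c) is trivial.

Suppose that (a) fails. By Lemma 9, Theorem 2 applies to $A(K)$ and $A(K')$. Put
$$W=2m\otimes m'-S.$$
By (9) with $d=1$, the function $W$ is nonnegative on $K\times K'$. However, $\omega(W)<0$.

Every positive functional $\psi$ satisfies $|\psi(a\otimes a')|\le\|a\|\|a'\|\psi(1\otimes1)$, by the identity at the end of the proof of Lemma 8. So every nonzero positive functional can be normalized to an element of $K\otimes^*K'$. The normalization $\hat\omega$ of $\omega$ lies outside $K\otimes_*K'$, because $\hat\omega(W)<0$.

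The functional $\omega'=2\mu\otimes\mu'-\omega$ is positive. It is nonzero, since $\omega'(W)>0$. Hence the normalization of $\mu\otimes\mu'$, which is a product state, is a proper convex combination of $\hat\omega$ and the normalization of $\omega'$. So $K\otimes_*K'$ is not a face of $K\otimes^*K'$, and (c) fails. ∎

### Compact effects

In Furber's other duality, the states form the base of a Banach base-norm space $V$, whose cone is closed. This base need not carry a compact topology. Normal state spaces of von Neumann algebras are examples. The effects form the unit interval of $V^*$ [7, Lemma 4.3].

**Corollary 10.** *Let $V,V'$ be Banach base-norm spaces such that neither $V^*$ nor $V'^*$ has the Riesz decomposition property. Then some $W\in V\otimes V'$ is nonnegative on all products of effects but lies outside the $\sigma(V\otimes V',V^*\otimes V'^*)$-closed convex cone generated by the product states.*

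*Proof.* Every positive functional $f$ on $V$ is bounded on the base, and hence continuous. Indeed, if states $x_n$ satisfied $f(x_n)\ge4^n$, then $x=\sum_n2^{-n}x_n$ would satisfy $f(x)\ge2^n$ for all $n$.

Thus $V$ and $V'$ are non-classical. Apply Theorem 2 and take $W=2m\otimes m'-S$. By (9), $W$ is nonnegative on products of effects. The functional $\omega$ constructed in Lemma 8 belongs to $V^*\otimes V'^*$. It is nonnegative on product states and negative on $W$. ∎

### Remarks

We have not optimized the margin $10^{-4}$. The filters $m,m'$ are needed for a uniform margin, because a non-simplex can be arbitrarily close to a triangle. We do not settle the separate question, raised in [1, 3], of whether every pair of non-simplices violates some Bell inequality without filtering.
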